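\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\noindent{\it #1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\M}{\mathcal M}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\LARGE\scshape Regularity and stability of Superspinars\par}
\vskip5mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Superspinars are horizonless objects that would be black holes if they rotated more slowly. Their G\"urses-G\"ursey models have finite curvature invariants when the mass function is $O(r^3)$. It has been argued that they then escape the pathologies of the hyperextreme Kerr solution while showing their ring to distant observers. It has remained open whether the ring is a parallelly propagated (p.p.) curvature singularity and whether the models are stable.

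We prove that these spacetimes are globally hyperbolic, and that they have unique and complete geodesics, free of p.p.\ singularities, if and only if the mass function is $O(r^5)$. Otherwise, as in the Hayward and Bonanno-Reuter models, every ray of the elliptical image of the ring comes from a naked p.p.\ singularity. We then count exactly the exponentially growing modes of a massless scalar field and show that every superspinar in this family has infinitely many. For spin $a$ much larger than the mass $M$, however, all the growth rates are exponentially small in $a^2/M^2$, whatever the mass function.
\end{abstract}

\section{Introduction}

Horizon-scale images and gravitational waves now make it possible to ask whether a given compact object is a black hole. Among the alternatives are \textit{superspinars} \cite{GH}, which have no horizon because their rotation parameter $a$ exceeds a threshold $a^*$. In General Relativity they are described by the Kerr solution with $a>M$, which has a naked singularity and, once extended, closed timelike curves.

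Torres \cite{Torres} has studied the superspinars obtained by replacing $M$ with a mass function $\M(r)=O(r^3)$, the condition for finite curvature invariants \cite{TF}. These \textit{scalar-regular} (SR) superspinars need no region with $r<0$ \cite{TorresInt}, are stably causal if $\M\geq0$ \cite{Maeda}, and display their ring as an ellipse to distant observers. He concluded that they can avoid the complications of the Kerr case, with two reservations: the ring might be a curvature singularity with respect to a parallelly propagated (p.p.) frame, and the objects might be unstable.

The first problem was also left open by Maeda \cite{Maeda}. For $\M\sim r^3$ it is known that the Kerr-Schild components of the metric are only Lipschitz at the ring \cite{TorresInt}, and that the ring is not analytic and has divergent invariants such as $\Box\mathcal R$ \cite{ZM}. These facts do not determine the tidal forces. At the other extreme, exponentially suppressed mass functions give smooth metrics \cite{ZM,SR}. Recent general criteria still concern scalar invariants \cite{Torres26,WB}.

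As for the second problem, Friedman \cite{Friedman} argued that an ergoregion without a horizon is unstable. Moschidis \cite{Mos} proved, for smooth metrics with a unique continuation property, that some scalar waves grow without bound, but his proof does not produce exponentially growing modes \cite{Mos2}. Such modes have been found by WKB and numerical methods in rotating stars \cite{CS} and in Kerr geometries cut off at a surface \cite{Cardoso,Pani,Maggio,Zhong}. For cut-off superspinars the answer depends on the boundary condition \cite{Nakao}, and the lowest modes become stable at large spin \cite{Pani,Maggio}.

In this article we answer three questions. Which SR-superspinars are really free of singularities? Which of them have exponentially growing scalar modes, and how many? How fast can these modes grow? The answers are Theorems \ref{thReg}, \ref{thCount} and \ref{thRate}, respectively.

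Section \ref{secMetric} presents the metric and its global structure. Section \ref{secRing} follows the geodesics that reach the ring and obtains the necessary and sufficient condition for regularity. Section \ref{secModes} counts the growing modes, and Section \ref{secRate} bounds their azimuthal numbers and growth rates. Section \ref{secSum} is a summary. Two technical proofs are given in the appendices.

\section{Metric of the superspinars}\label{secMetric}

We consider the G\"urses-G\"ursey metric \cite{GG} on $\mathbb R^4$, with $a>0$. In Kerr-Schild (K-S) coordinates it is $g_{\alpha\beta}=\eta_{\alpha\beta}+2Hk_\alpha k_\beta$, where
\begin{equation}\label{KS}
H=\frac{\M(r)\,r}{\Sigma},\qquad
k_\alpha dx^\alpha=d\tilde t+\frac{r(x\,dx+y\,dy)-a(x\,dy-y\,dx)}{r^2+a^2}+\cos\theta\,dz .
\end{equation}
Here $x+iy=\sqrt{r^2+a^2}\,\sin\theta\,e^{i\varphi}$ and $z=r\cos\theta$, with $r\geq0$, and we write
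\[
p=a\cos\theta,\qquad \Sigma=r^2+p^2,\qquad \Delta=r^2-2\M r+a^2 .
\]
The set $r=0$ consists of the \textit{disk} ($p\neq0$) and the \textit{ring} ($p=0$).

Throughout the article we assume that $\M$ is smooth on $[0,\infty)$, that $\M'$ is bounded, and that
\begin{equation}\label{hyp}
0\leq\M\leq M\equiv\sup\M<\infty,\qquad \M(0)=\M'(0)=\M''(0)=0 .
\end{equation}
We denote by $n\in\{3,4,\dots,\infty\}$ the order of the zero of $\M$ at $r=0$. For finite $n$, $\M=c\,r^n+O(r^{n+1})$ with $c>0$. The Hayward and Bonanno-Reuter functions used in \cite{Torres} have $n=3$, as do those of Bardeen and Dymnikova (see \cite{ZM} for their expressions).

Horizons are zeros of $\Delta$. For a given mass function they are absent exactly when
\begin{equation}\label{astar}
a>a^*,\qquad (a^*)^2\equiv\max_{r\geq0}\,(2\M r-r^2)\leq M^2,
\end{equation}
which we assume from now on. As in \cite{Torres}, the object is a superspinar if lowering $a$ would turn it into a black hole, that is, if $a^*>0$.

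The Boyer-Lindquist (B-L) coordinates
\begin{equation}\label{BL}
t=\tilde t-\int_0^r\frac{2\M r}{\Delta}\,dr,\qquad
\phi=\varphi-\int_0^r\frac{2a\M r}{(r^2+a^2)\Delta}\,dr
\end{equation}
bring the metric to the form
\[
ds^2=-\frac{\Sigma\Delta}{A}dt^2+\frac{A\sin^2\theta}{\Sigma}(d\phi-\Omega\,dt)^2+\frac{\Sigma}{\Delta}dr^2+\Sigma\,d\theta^2,
\]
where
\[
A=(r^2+a^2)^2-a^2\Delta\sin^2\theta=\Sigma\,(r^2+a^2+2Ha^2\sin^2\theta),\qquad \Omega=\frac{2a\M r}{A}.
\]
Since $0\leq H\leq\M/r$, the function $H$ is continuous and vanishes at $r=0$ and at infinity. Also, $A\geq r^2(r^2+a^2)+2a^2\M r$. Therefore
\begin{equation}\label{comp}
\Delta\asymp r^2+a^2,\qquad A\asymp(r^2+a^2)\Sigma,\qquad 0\leq\Omega\leq\frac{2aH}{r^2+a^2},\qquad a\Omega<1,
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

\subsection{Differentiability and global structure}

We write $C^{1,1}$ for functions with locally Lipschitz first derivatives. Appendix \ref{apDiff} proves the following extension of the estimates in \cite{TorresInt}.

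\begin{lemma}\label{lemDiff}
In K-S coordinates the metric is locally Lipschitz, is $C^2$ outside the ring, and equals $\eta$ at $r=0$. Its first derivatives vanish on the disk. It is $C^1$ everywhere if $n\geq4$, $C^{1,1}$ if $n\geq5$ and $C^2$ if $n\geq6$.
\end{lemma}

The K-S form also allows us to strengthen stable causality.

\begin{prop}\label{propGH}
The hypersurfaces $\tilde t=$ constant are Cauchy surfaces.
\end{prop}

\begin{pf}
If $g(X,X)\leq0$, then $\eta(X,X)=g(X,X)-2H(k_\alpha X^\alpha)^2\leq0$. An inextendible causal curve of $g$ is thus an inextendible causal curve of Minkowski spacetime, and it meets each of these hypersurfaces exactly once.
\end{pf}

\section{Geodesics reaching the ring}\label{secRing}

Let $x^\mu(\lambda)$ be a geodesic with $g(\dot x,\dot x)=-\epsilon$, $\epsilon\in\{0,1\}$, energy $E$, angular momentum $L$ and Carter constant $\mathcal Q$. Its equations separate as in Kerr's solution \cite{Carter,Torres}. We will only need the case $\mathcal Q=0$. With $d\lambda=\Sigma\,ds$ and
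\[
\mathcal E^2=E^2-\epsilon,\qquad J^2=a^2\mathcal E^2-L^2,\qquad K=(L-aE)^2,
\]
the radial and angular equations are then
\begin{align}
\left(\frac{dr}{ds}\right)^2&=[E(r^2+a^2)-aL]^2-\Delta(\epsilon r^2+K)
=r^2\left[J^2+\mathcal E^2r^2+\frac{2\M}{r}(\epsilon r^2+K)\right],\label{req}\\
\left(\frac{dp}{ds}\right)^2&=p^2\,(J^2-\mathcal E^2p^2).\label{peq}
\end{align}

\subsection{Tidal forces and the image of the ring}

The Ricci tensor has the eigenvalue $\lambda_1$ on the plane of the principal null directions and $\lambda_2$ on the orthogonal plane, where \cite{TF,Torres}
\[
\lambda_1=\frac{2p^2\M'+r\Sigma\M''}{\Sigma^2},\qquad \lambda_2=\frac{2r^2\M'}{\Sigma^2}.
\]
The projection of $\dot x$ on the second plane has squared norm
\[
\Sigma\dot\theta^2+\frac{(L-aE\sin^2\theta)^2}{\Sigma\sin^2\theta}=\frac{K-\epsilon p^2}{\Sigma}.
\]
Consequently, the trace of the tidal tensor is
\begin{equation}\label{Ruu}
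R_{\mu\nu}\dot x^\mu\dot x^\nu=-\epsilon\lambda_1+(\lambda_2-\lambda_1)\frac{K-\epsilon p^2}{\Sigma}.
\end{equation}
Scalar regularity bounds the eigenvalues but not the factor $1/\Sigma$, which comes from the unbounded boost between the geodesic and the principal frame. This leads to the following

\begin{prop}\label{propPP}
Let $n<\infty$. Every outgoing non-equatorial causal geodesic with $\mathcal Q=0$ and $J^2>0$ leaves the ring at a finite affine parameter, say $\lambda=0$, and escapes to infinity. Along it, for some $C>0$,
\begin{equation}\label{rate}
R_{\mu\nu}\dot x^\mu\dot x^\nu=-C\,\lambda^{(n-5)/2}\,(1+o(1))\qquad(\lambda\to0^+).
\end{equation}
\end{prop}

\begin{pf}
Take $J,\mathcal E>0$. The last bracket in (\ref{req}) is at least $J^2$, so there are no radial turning points. It equals $J^2+O(r^2)$ near $r=0$, so $r=r_0e^{Js}(1+o(1))$ as $s\to-\infty$, with $r_0>0$. The non-equatorial motion given by (\ref{peq}) is $p=\pm(J/\mathcal E)\,\mathrm{sech}\,J(s-s_0)$. Thus $r$ and $p$ tend to zero, $p/r$ has a finite nonzero limit, and
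\[
\lambda=\int_{-\infty}^s\Sigma\,ds=\frac{\Sigma}{2J}(1+o(1)).
\]
Inserting $\M=cr^n+O(r^{n+1})$ in the eigenvalues gives
\begin{equation}\label{diff}
\lambda_2-\lambda_1=-n\,c\,r^{n-1}\,\frac{(n-3)r^2+(n+1)p^2}{\Sigma^2}+O(r^n/\Sigma).
\end{equation}
Along the geodesic this is asymptotic to a negative multiple of $\Sigma^{(n-3)/2}$, while $\lambda_1=O(\Sigma^{(n-3)/2})$. Finally, $K>0$ because $|L|<a\mathcal E\leq a|E|$. Now (\ref{Ruu}) gives (\ref{rate}).
\end{pf}

The tangent $\dot x$ is parallelly propagated, so \emph{the ring is a p.p.\ curvature singularity for $n=3$ and $n=4$}. The divergent quantity is a scalar computed in the region $r>0$. Hence these geodesics cannot be continued in any extension with a $C^2$ metric, whether or not it includes negative values of $r$.

The computation near the ring does not use the absence of horizons. It therefore also answers the question of \cite{Maeda} for the rotating Bardeen, Hayward and Dymnikova black holes, all of which are p.p.\ singular. Note that for $n=3$ the leading term of (\ref{diff}) vanishes at $p=0$, so an equatorial analysis can miss the effect.

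A distant observer with inclination $\theta_i\neq\pi/2$ sees the photons with $\mathcal Q=0$ on the ellipse
\[
\frac{\alpha^2}{a^2}+\frac{\beta^2}{a^2\cos^2\theta_i}=1,
\]
where $\alpha,\beta$ are the celestial coordinates and $L=-\alpha E\sin\theta_i$ \cite{Torres}. All of them have $J^2\geq a^2E^2\cos^2\theta_i>0$. For $n=3,4$, every point of the ellipse is thus an image of a naked p.p.\ singularity.

\subsection{Branching of geodesics}

By Lemma \ref{lemDiff}, the Christoffel symbols vanish on the disk and, if $n\geq4$, on the ring. For $n=3$ we assign them the value zero on the ring as well. A geodesic is then a curve with locally Lipschitz velocity that solves the geodesic equation almost everywhere. In particular, a particle at rest on the ring follows a geodesic. This is natural also for $n=3$: its worldline maximizes proper time, since $g=\eta$ along it and $g(X,X)\geq\eta(X,X)$ everywhere.

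\begin{prop}\label{propBranch}
If $n=3$ or $n=4$, infinitely many timelike geodesics start at each point of the ring with velocity $\partial_{\tilde t}$.
\end{prop}

\begin{pf}
Take the outgoing equatorial geodesic with $\epsilon=E=1$ and $L=0$, and let $\rho=\sqrt{r^2+a^2}-a$. For small $r$, equation (\ref{req}) becomes
\[
\dot\rho^2=\frac{2\M}{r}=2c\,(2a\rho)^{(n-1)/2}(1+o(1)).
\]
The proper time $\int_0d\rho/\dot\rho$ is finite because $n<5$. As $\rho\to0$ we have $\dot\rho\to0$, $\dot t=A/(\Sigma\Delta)\to1$ and $\dot\phi=\Omega\dot t\to0$. Since $r\dot r\to0$, (\ref{BL}) shows that the K-S velocity tends to $\partial_{\tilde t}$. The coordinate acceleration is bounded because the Christoffel symbols are. A particle can therefore rest on the ring for an arbitrary time and then leave along this geodesic.
\end{pf}

This is the kind of indeterminism known in Newtonian mechanics from Norton's dome \cite{Norton}.

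\subsection{The condition for regularity}

Both pathologies disappear at the same order, as shown by the following

\begin{theorem}\label{thReg}
For an SR-superspinar the following statements are equivalent:
\begin{enumerate}
\item[(a)] $\M'''(0)=\M''''(0)=0$, that is, $n\geq5$.
\item[(b)] The metric is $C^{1,1}$ in K-S coordinates.
\item[(c)] Each initial point and velocity determine a unique geodesic, and it is complete.
\item[(d)] The curvature is bounded in a p.p.\ frame along every geodesic segment of finite affine length in the complement of the ring.
\end{enumerate}
\end{theorem}

\begin{pf}
Lemma \ref{lemDiff} gives (a)$\Rightarrow$(b). Propositions \ref{propBranch} and \ref{propPP} give (c)$\Rightarrow$(a) and (d)$\Rightarrow$(a).

Assume (b). The geodesic equation has locally Lipschitz coefficients, so its solutions are unique, and they conserve $E$, $L$ and $g(\dot x,\dot x)$. The vector field $T=\partial_{\tilde t}+\Omega\,\partial_\varphi$ is continuous, and $-g(T,T)=\Sigma\Delta/A\asymp1$. Consider the Riemannian metric
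\[
e(X,X)=g(X,X)+\frac{2\,g(T,X)^2}{|g(T,T)|}.
\]
Its K-S components are continuous, do not depend on $\tilde t$ and tend to the Euclidean ones as $r\to\infty$. It is therefore uniformly equivalent to the Euclidean metric. Along a geodesic of any causal character, $g(T,\dot x)=\Omega L-E$ is bounded, and hence so are the components $\dot x^\mu$. On a finite affine interval $(x,\dot x)$ thus stays in a compact set, which proves (c).

On such an interval, parallel transport is a linear equation with bounded coefficients, so a p.p.\ frame has bounded components. By (b) the Riemann tensor is locally bounded, and (d) follows.
\end{pf}

A simple example with these properties is
\begin{equation}\label{example}
\M(r)=\frac{Mr^5}{r^5+l^5},\qquad 0<l<M<a .
\end{equation}
It is a superspinar because $2\M(l)=M>l$. Its ring is seen as the same ellipse, now along complete rays with finite tidal forces.

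\section{Growing modes}\label{secModes}

The ergoregion is the set where $g_{tt}>0$, that is, $2\M r>\Sigma$. By (\ref{astar}), it is non-empty if and only if $a^*>0$. In other words, \emph{every superspinar has an ergoregion, however fast it rotates}. We now study its effect on the equation $\Box\Psi=0$, for any $n\geq3$.

Let $\Psi=e^{-i\omega t+im\phi}u(r,\theta)$. From now on, an integral without a measure stands for $\int_0^\infty\!\int_0^\pi(\cdot)\sin\theta\,d\theta\,dr$. The weak form of the wave equation is $q_\omega(u,w)=0$ for all test functions $w$, where
\begin{align}
q_\omega(u,w)&=\int\left(\Delta\,u_r\bar w_r+u_\theta\bar w_\theta+V_\omega u\bar w\right),\nonumber\\
V_\omega&=\frac{(m-a\omega\sin^2\theta)^2}{\sin^2\theta}-\frac{[\omega(r^2+a^2)-am]^2}{\Delta}
=\frac{m^2\Sigma^2}{A\sin^2\theta}-\frac A\Delta(\omega-m\Omega)^2 .\label{V}
\end{align}
We abbreviate $q_\omega(u)=q_\omega(u,u)$ and define $B=m\Omega$,
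\[
(u,w)=\int\frac A\Delta\,u\bar w,\qquad
D(u)=\int\left(\Delta|u_r|^2+|u_\theta|^2+\frac{m^2\Sigma^2}{A\sin^2\theta}|u|^2\right).
\]
With $\|u\|^2=(u,u)$ we then have
\begin{equation}\label{pencil}
q_\omega(u)=q_0(u)+2\omega(Bu,u)-\omega^2\|u\|^2,\qquad q_0(u)=D(u)-\|Bu\|^2 .
\end{equation}

Regard $(r,\theta,\phi)$ as oblate spheroidal coordinates on $\mathbb R^3$. By (\ref{comp}), $\|u\|^2$ and $D(u)$ are equivalent to the squared $L^2$ norm and the Dirichlet integral of $ue^{im\phi}$. Let $\mathcal H_0$ be the space of those $u$ with $ue^{im\phi}\in L^2(\mathbb R^3)$. Let $\mathcal H_1$ be the space of those with $ue^{im\phi}$ in the homogeneous Sobolev space $\dot H^1(\mathbb R^3)$, with norm $D^{1/2}$.

A \textit{growing mode} is a nonzero $u\in\mathcal H_0\cap\mathcal H_1$ with $q_\omega(u,w)=0$ for all $w\in\mathcal H_0\cap\mathcal H_1$, where $\omega=\omega_R+i\omega_I$ and $\omega_I>0$. It gives a finite-energy weak solution on the whole spacetime, disk and ring included, so no boundary condition has to be chosen. For $m=0$, (\ref{pencil}) forces $\omega$ to be real. Complex conjugation reverses the sign of $m$, so we take $m\geq1$.

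The form $q_0$ is the Killing energy of a field that is momentarily at rest. Let $I_m$ be its index, the largest dimension of a subspace of $\mathcal H_1$ on which it is negative definite. This static quantity determines the number of growing modes.

\begin{theorem}\label{thCount}
The index $I_m$ is finite, and there are exactly $I_m$ growing modes with azimuthal number $m$, counted with algebraic multiplicity. If $a^*=0$, then $I_m=0$ for all $m$. If $a^*>0$, there is a $C>0$ such that $I_m\geq Cm^2$ for all large $m$. In particular, every SR-superspinar has infinitely many growing modes.
\end{theorem}

\begin{pf}
The first statement is proved in Appendix \ref{apCount}. For the others, note that
\[
V_0=m^2\left(\frac1{\sin^2\theta}-\frac{a^2}{\Delta}\right)=m^2\,\frac{\Sigma-2\M r}{\Delta\sin^2\theta}.
\]
If $a^*=0$ this is non-negative. If $a^*>0$, choose a closed rectangle of the $(r,\theta)$ plane inside the ergoregion. For $u$ supported in it,
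\[
q_0(u)\leq\iint\left[c_1(|u_r|^2+|u_\theta|^2)-c_2m^2|u|^2\right]dr\,d\theta,
\]
with $c_1,c_2>0$ independent of $m$. This is negative on the span of the Dirichlet eigenfunctions of the rectangle with eigenvalue below $c_2m^2/c_1$. For large $m$ there are at least $Cm^2$ of them.
\end{pf}

Thus a horizonless metric of this family has growing modes if and only if it is a superspinar. The count is consistent with the numerical observation, in cut-off Kerr geometries, that modes become unstable by passing through zero frequency \cite{Zhong}.

\section{The strength of the instability}\label{secRate}

In this section $a>M$, and we set
\[
b^2=a^2-M^2,\qquad N_0=\frac{b^2}{M^2}=\frac{a^2}{M^2}-1 .
\]
Note that $b^2\leq\Delta\leq r^2+a^2$. We will use twice that, for $\mu\geq0$ and $u$ vanishing on the axis,
\begin{equation}\label{ang}
\int_0^\pi\left(|u_\theta|^2+\mu^2\cot^2\theta\,|u|^2\right)\sin\theta\,d\theta\geq\mu\int_0^\pi|u|^2\sin\theta\,d\theta .
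\end{equation}
This follows by expanding $\int_0^\pi|u_\theta-\mu\cot\theta\,u|^2\sin\theta\,d\theta\geq0$ and integrating by parts. Since $m\geq1$, it applies to each $u\in\mathcal H_1$ for almost every $r$.

\subsection{The unstable azimuthal numbers}

For a growing mode $u$ we define
\[
v=\frac{a\omega_R}{m},\qquad \kappa=1-v^2,\qquad \av{f}=\int f\,\frac{|u|^2}{\Delta},
\]
and normalize $u$ so that $\av1=1$. (The integral converges at the ring, because $ue^{im\phi}\in L^6(\mathbb R^3)$ and $1/\Sigma$ is locally in $L^{3/2}(\mathbb R^3)$.)

\begin{lemma}\label{lemLoc}
Every growing mode satisfies $0\leq v<1$, $m\kappa^2>N_0$ and $\av{r^2}\leq4\kappa^2M^2$.
\end{lemma}

\begin{pf}
The real quadratic polynomial (\ref{pencil}) has the roots $\omega$ and $\bar\omega$. Hence $\omega_R\|u\|^2=(Bu,u)$ and $q_0(u)=-|\omega|^2\|u\|^2$. The first identity and (\ref{comp}) give $0\leq v<1$. The second gives $q_0(u)+\omega_R^2\|u\|^2<0$. Now
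\begin{align*}
\frac1{m^2}\left(V_0+\omega_R^2\frac A\Delta\right)
&=\cot^2\theta+v^2\cos^2\theta+\frac{(1+v^2)r^2-2\kappa\M r+v^2r^4/a^2}{\Delta}\\
&\geq\cot^2\theta+\frac{r^2-2\kappa Mr}{\Delta}.
\end{align*}
Using (\ref{ang}) with $\mu=m$ we obtain
\[
\av\Delta+m\av{r^2-2\kappa Mr}<0 .
\]
Since $\Delta\geq b^2$ and $r^2-2\kappa Mr\geq-\kappa^2M^2$, it follows that $m\kappa^2M^2>b^2$. It also follows that $\av{r^2}\leq2\kappa M\av r\leq2\kappa M\av{r^2}^{1/2}$.
\end{pf}

For a small core, such as a Planckian one, the resulting bound on $m$ has the right order of magnitude at large spin.

\begin{prop}\label{propThr}
There are no growing modes with $m\leq b^2/M^2$. Conversely, let $\M_l\leq M$ be mass functions with $\M_l(r)\to M$ for each $r>0$ as $l\to0$. For each $m\geq b(a+b)/M^2$ there is a growing mode if $l$ is small enough.
\end{prop}

\begin{pf}
The first statement follows from Lemma \ref{lemLoc}, since $\kappa\leq1$. For the second, let $\Delta_K=(r-M)^2+b^2$ and $R=\Delta_K^{-(m+1)/2}$, which satisfies
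\[
(\Delta_KR')'=\left[m(m+1)-(m+1)^2b^2/\Delta_K\right]R .
\]
The function $u=R(r)\sin^m\theta$ is continuous across the disk and belongs to $\mathcal H_1$. Up to a positive factor independent of $l$,
\[
q_0(u)=\int_0^\infty\left[\Delta R'^2+\left(m(m+1)-\frac{a^2m^2}{\Delta}\right)R^2\right]dr .
\]
By dominated convergence and an integration by parts, its limit as $l\to0$ is
\[
\left[(m+1)^2b^2-m^2a^2\right]\int_0^\infty\frac{R^2}{\Delta_K}\,dr-(m+1)MR(0)^2 .
\]
This is negative if $m\geq b/(a-b)=b(a+b)/M^2$. Then $I_m\geq1$ for small $l$, and Theorem \ref{thCount} applies.
\end{pf}

For example, if $M<a\leq2M/\sqrt3$ and the core is small enough, there is already a growing mode with $m=1$.

\subsection{A bound on all the growth rates}

Lemma \ref{lemLoc} says that a growing mode is concentrated at $r\lesssim M$ and that, for large $a/M$, it has a large $m$. It can then grow only by tunnelling through a wide centrifugal barrier. Exponential weights of Agmon type \cite{Agmon} turn this observation into the following

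\begin{theorem}\label{thRate}
If $a\geq24M$, then every growing mode, for any $m$ and any mass function, satisfies
\begin{equation}\label{bound}
\omega_I\leq\frac{N_0^{3/2}}{48\,a}\,e^{-N_0/68},\qquad N_0=\frac{a^2}{M^2}-1 .
\end{equation}
\end{theorem}

\begin{pf}
Define
\[
\delta=1-v,\qquad \tau=\frac{m\delta}{2a},\qquad r_*=a\sqrt{\kappa/2},\qquad N=m\kappa^{3/2}.
\]
Then $\kappa/2\leq\delta\leq\kappa$, and $N\geq m\kappa^2>N_0\geq575$. For $r\leq r_*$ we have $\Delta\leq3a^2/2$. Moreover $2\kappa M\leq\sqrt2\,r_*/12\leq r_*/8$, so Lemma \ref{lemLoc} and Chebyshev's inequality give
\begin{equation}\label{cheb}
\av{\mathbf 1_{\{r\geq r_*/2\}}}\leq\frac1{16}.
\end{equation}
Let $V$ and $\dot V$ denote $V_\omega$ and $\partial V_\omega/\partial\omega$ at $\omega=\omega_R$. From (\ref{V}), and using $\tau\partial_\omega=(\delta/2)\partial_v$,
\begin{align}
\frac{V}{m^2}&=\cot^2\theta-v^2\cos^2\theta+\frac F\Delta,\qquad F\equiv\kappa r^2-2\delta^2\M r-\frac{v^2r^4}{a^2},\label{V1}\\
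\frac{V+\tau\dot V}{m^2}&=\cot^2\theta-v\cos^2\theta+\frac{r^2}{\Delta}\left(\delta-\frac{vr^2}{a^2}\right).\label{V2}
\end{align}
Let $f(r)$ be real, Lipschitz, compactly supported and constant near $r=0$. The real and imaginary parts of $q_\omega(u,f^2u)=0$ are
\begin{gather}
\int\left[\Delta|(fu)_r|^2+f^2|u_\theta|^2+\left(V+\omega_I^2\frac A\Delta\right)f^2|u|^2\right]=\av{\Delta^2f'^2},\label{Re}\\
\omega_I\int\dot Vf^2|u|^2+2\int\Delta f'\,\mathrm{Im}\left[(fu)_r\bar u\right]=0 .\label{Im}
\end{gather}

\emph{Step 1: the mode is small inside the barrier.} On the interval $[r_*/2,r_*]$ we have $v^2r^2/a^2\leq\kappa/2$, and therefore
\[
F\geq\kappa r\left(\frac r2-2\kappa M\right)\geq\frac{\kappa r_*^2}{16}.
\]
Take $f=\sinh S$, where $S=0$ outside this interval and
\[
S(r)=\frac{N}{17r_*}\min\left(r-\frac{r_*}2,\ r_*-r\right)
\]
inside it. Then $f'^2=S'^2(1+f^2)$ and $\Delta^2S'^2\leq9m^2\kappa r_*^2/289\leq m^2\kappa r_*^2/32$. Equations (\ref{V1}) and (\ref{Re}) give $m^2\av{Ff^2}\leq\av{\Delta^2f'^2}$. Together with (\ref{cheb}), this yields
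\begin{equation}\label{agmon}
\av{f^2}\leq\frac1{16}.
\end{equation}

\emph{Step 2: a cutoff adapted to the barrier.} Since $N>575$,
\[
Z\equiv\int_0^\infty f\,dr=\frac{34r_*}{N}\left(\cosh\frac N{68}-1\right)\geq\frac{16r_*}{N}e^{N/68}.
\]
Let $\chi(r)=Z^{-1}\int_r^\infty f\,dr$, which equals $1$ for $r\leq r_*/2$ and $0$ for $r\geq r_*$. From (\ref{agmon}), (\ref{cheb}) and $b^2\geq575a^2/576$,
\begin{equation}\label{two}
\av{\Delta^2\chi'^2}\leq\frac{9a^4}{64Z^2}\leq\frac{9a^2N^2e^{-N/34}}{8192\,\kappa},\qquad
\sqrt\delta\,\av{\Delta\chi^2}\geq\frac{15}{16}\,b^2\sqrt{\frac\kappa2}\geq0.66\,a^2\sqrt\kappa .
\end{equation}

\emph{Step 3: the flux through the barrier controls the growth.} Write (\ref{Re}) and (\ref{Im}) with $\chi$ in place of $f$, and add $\tau/\omega_I$ times the second to the first. Completing the square in $(\chi u)_r$ gives
\[
\int\chi^2\left[|u_\theta|^2+(V+\tau\dot V)|u|^2\right]\leq\left(1+\frac{\tau^2}{\omega_I^2}\right)\av{\Delta^2\chi'^2}.
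\]
For $r\leq r_*$ we have $vr^2/a^2\leq\kappa/2\leq\delta$, so (\ref{V2}) implies $V+\tau\dot V\geq m^2\delta\cot^2\theta$. By (\ref{ang}) with $\mu=m\sqrt\delta$, the left-hand side is at least $m\sqrt\delta\av{\Delta\chi^2}$. Then (\ref{two}) gives
\[
\frac{\omega_I^2}{\omega_I^2+\tau^2}\leq\frac{Ne^{-N/34}}{600}.
\]
The right-hand side is less than $1/25$, so $\omega_I\leq\tau\sqrt N e^{-N/68}/24$. Finally,
\[
\tau\leq\frac{m\kappa}{2a}=\frac{N^2}{2a\,m\kappa^2}\leq\frac{N^2}{2aN_0},
\]
so that $\omega_I\leq N^{5/2}e^{-N/68}/(48aN_0)$. This expression decreases with $N$ for $N>170$, and $N>N_0$ gives (\ref{bound}).
\end{pf}

The constants have not been optimized, but the bound is already significant. For a solar-mass superspinar with $a\geq70M$, it gives $\omega_I^{-1}>10^{23}$ s for every mode, far longer than the age of the Universe.

\section{Summary}\label{secSum}

We have determined exactly which SR-superspinars avoid the naked singularity of the Kerr case. If $\M=O(r^5)$, the conclusions of \cite{Torres} hold in a stronger form: the spacetime is globally hyperbolic, its geodesics are unique and complete, and none of them meets a p.p.\ curvature singularity. If $\M$ vanishes only to third or fourth order, timelike geodesics branch at the ring, and the ellipse seen by distant observers is the image of a naked p.p.\ singularity. The usual models with a de Sitter core belong to this second class.

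No choice of mass function makes a superspinar stable. The condition that lowering $a$ produces a horizon is also the condition for an ergoregion, and each negative direction of the energy gives one growing scalar mode. Rapid rotation nevertheless makes this instability extremely slow. It requires $|m|>a^2/M^2-1$, and its rate is exponentially small in $a^2/M^2$. The models (\ref{example}) with $a\gg M$ are therefore nonsingular superspinars with a visible ring whose scalar modes grow negligibly over cosmological times.

The stability results concern test scalar fields, and Theorem \ref{thRate} bounds modes rather than general solutions. Gravitational perturbations and the nonlinear effects of stable photon orbits depend on the field equations behind the mass function, and we have not treated them.

\appendix

\section{Appendix: Differentiability at the ring}\label{apDiff}

We prove Lemma \ref{lemDiff} on a bounded set. If $n=\infty$, any finite value may be used below. The function $\zeta=r+ip$ satisfies
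\[
\zeta^2=x^2+y^2+z^2-a^2+2iaz,\qquad |\zeta|^2=\Sigma .
\]
For $r>0$ its Cartesian derivatives therefore obey $|\partial\zeta|\leq C|\zeta|^{-1}$ and $|\partial^2\zeta|\leq C|\zeta|^{-3}$.

By (\ref{KS}), each component of $g-\eta$ is $\M(r)r/(r^2+p^2)$ times a smooth function of $(x,y,r,p)$. Since $r\leq|\zeta|$, its partial derivatives of order $j\leq2$ in these four variables are $O(r^{n+1-j}|\zeta|^{-2})$. The chain rule then gives, for the Cartesian derivatives,
\begin{equation}\label{der}
|\partial^j(g-\eta)|\leq C\,\frac{r^{n+1-j}}{|\zeta|^{2+j}}\leq C\,r^{n-1-2j},\qquad j=0,1,2 .
\end{equation}
At a point of the disk $\zeta$ stays away from zero, so all these quantities tend to zero. At the ring, the derivatives of order $j$ are bounded if $n\geq2j+1$ and tend to zero if $n>2j+1$.

A segment not contained in the plane $z=0$ meets the set $r=0$ at most once, and every segment is a limit of such segments. Integrating along them shows that a continuous function whose gradient is bounded for $r>0$ is Lipschitz. It also shows that the function is $C^1$ if its gradient extends continuously. Applying this to $g$ and to $\partial g$ proves the lemma.

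The same argument shows that the integrals in (\ref{BL}), which are $O(r^{n+2})$, are $C^2$ functions on $\mathbb R^3$. The change to B-L time and azimuth thus preserves weak solutions of the wave equation.

\section{Appendix: Counting the growing modes}\label{apCount}

We use an indefinite inner product, a known tool for Klein-Gordon equations \cite{LNT} whose relevance to ergoregions was noted in \cite{Marecki}. The point here is that, for fixed $m$, the energy has finitely many negative directions and there are no bound states of real frequency.

A \textit{Pontryagin space of index $I$} is a Hilbert space with a Hermitian form $[\cdot,\cdot]$ whose Gram operator is bounded, boundedly invertible, and has a negative spectral subspace of finite dimension $I$. Pontryagin's theorem \cite{Pont,Bognar} states the following:

\begin{quote}\em
A densely defined operator that is self-adjoint with respect to $[\cdot,\cdot]$ has an $I$-dimensional non-positive invariant subspace, contained in its domain, on which all its eigenvalues have non-negative imaginary part.
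\end{quote}

\emph{Step 1: the generator.} Let $\mathsf D$ be the positive self-adjoint operator on $\mathcal H_0$ associated with the form $D$ on $\mathcal H_0\cap\mathcal H_1$. On $\mathcal H_1\oplus\mathcal H_0$ define
\[
\mathsf G\{u,w\}=\{w,\ \mathsf Du-B^2u+2Bw\}.
\]
Its domain consists of the pairs with $w\in\mathcal H_0\cap\mathcal H_1$ for which $D(u,\cdot)$ is represented by an element $\mathsf Du$ of $\mathcal H_0$. The wave equation is $i\partial_tX=\mathsf GX$. An eigenvector with eigenvalue $\omega\neq0$ is a pair $\{u,\omega u\}$ with $u\in\mathcal H_0\cap\mathcal H_1$ and $q_\omega(u,\cdot)=0$. The multiplicities in Theorem \ref{thCount} are those of $\mathsf G$.

Without the terms in $B$, the operator $\mathsf G$ is self-adjoint, since the unitary map $\mathsf D^{1/2}:\mathcal H_1\to\mathcal H_0$ turns it into the off-diagonal matrix with entries $\mathsf D^{1/2}$. By (\ref{comp}), $B$ is bounded and $O(r^{-3})$. Hardy's inequality and Rellich's compactness theorem then show that $B:\mathcal H_1\to\mathcal H_0$ is compact. Thus $\mathsf G$ is a bounded perturbation of a self-adjoint operator, and $\mathsf G\pm iy$ is onto for large $y>0$.

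\emph{Step 2: the energy form.} For $X=\{u,w\}$ and $X'=\{u',w'\}$, let $[X,X']=q_0(u,u')+(w,w')$. On the domain of $\mathsf G$,
\[
[\mathsf GX,X']=q_0(w,u')+q_0(u,w')+2(Bw,w')=[X,\mathsf GX'] .
\]
The Gram operator of this form is the identity minus a compact operator. Hence $I_m$ is finite, and so is the dimension of the null space
\[
\mathcal N=\{\{z,0\}:\ q_0(z,\cdot)=0\}.
\]
Elements of $\mathcal N$ satisfy $\mathsf Dz=B^2z$, so they lie in the domain of $\mathsf G$, and $\mathsf G$ annihilates them.

The quotient by $\mathcal N$ is a Pontryagin space of index $I_m$, on which $\mathsf G$ induces a densely defined symmetric operator $\hat{\mathsf G}$. Since both operators $\hat{\mathsf G}\pm iy$ are onto, $\hat{\mathsf G}$ is self-adjoint. For $\omega\neq0$, the operator $\mathsf G-\omega$ is invertible on $\mathcal N$, so the quotient map is an isomorphism between the generalized eigenspaces of $\mathsf G$ and $\hat{\mathsf G}$.

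\emph{Step 3: zero is not an eigenvalue of $\hat{\mathsf G}$.} Suppose that $\mathsf G\{u,w\}=\{z,0\}\in\mathcal N$. Then $w=z\in\mathcal H_0\cap\mathcal H_1$ and $(\mathsf D-B^2)u+2Bz=0$. Taking the product with $z$ and using $q_0(u,z)=0$, we find $(Bz,z)=0$. Since $B\geq0$, this means $Bz=0$. Then $D(z)=q_0(z)=0$, so $z=0$. It follows that $q_0(u,\cdot)=0$, that is, $\{u,w\}\in\mathcal N$.

\emph{Step 4: there are no other real eigenvalues.} Let $\omega\neq0$ be real, and let $u\in\mathcal H_0\cap\mathcal H_1$ satisfy $q_\omega(u,\cdot)=0$. The angular operator
\[
-\frac1{\sin\theta}\partial_\theta(\sin\theta\,\partial_\theta)+\frac{(m-a\omega\sin^2\theta)^2}{\sin^2\theta}
\]
has a complete orthonormal set of eigenfunctions, the spheroidal harmonics. The coefficient $R(r)$ of $u$ along one of them, with eigenvalue $\Lambda$, satisfies for $r>0$
\[
(\Delta R')'+\left(\frac{[\omega(r^2+a^2)-am]^2}{\Delta}-\Lambda\right)R=0 .
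\]
Put $Y=\sqrt{r^2+a^2}\,R$ and $d\sigma=(r^2+a^2)\,dr/\Delta$. Then $d^2Y/d\sigma^2+(\omega^2-U)Y=0$, where
\[
U=\frac{2am\omega(r^2+a^2)-a^2m^2+\Lambda\Delta}{(r^2+a^2)^2}
+\frac{\Delta}{(r^2+a^2)^{3/2}}\left(\frac{r\Delta}{(r^2+a^2)^{3/2}}\right)' .
\]
Since $\M$ and $\M'$ are bounded, $U=O(\sigma^{-2})$ is integrable at infinity. By variation of constants, $Y=c_+e^{i\omega\sigma}+c_-e^{-i\omega\sigma}+o(1)$, and $c_+=c_-=0$ only if $Y\equiv0$. But $u\in\mathcal H_0$ requires $Y$ to be square integrable at infinity. All the coefficients $R$ therefore vanish, and $u=0$.

\emph{Step 5: the count.} By Steps 3 and 4, the eigenvalues of $\hat{\mathsf G}$ on the subspace given by Pontryagin's theorem have $\omega_I>0$. The total algebraic multiplicity in the open upper half-plane is thus at least $I_m$.

Conversely, generalized eigenvectors of a symmetric operator with eigenvalues $\omega$ and $\omega'$ are $[\cdot,\cdot]$-orthogonal whenever $\omega'\neq\bar\omega$. The form therefore vanishes identically on the span of all those with $\omega_I>0$. Such a subspace meets the positive spectral subspace of the Gram operator only in zero, so its dimension is at most $I_m$. The total multiplicity is exactly $I_m$.

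\end{document}
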